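\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
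\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Totally geodesic subvarieties of ball quotients]{Totally geodesic
subvarieties of non-arithmetic ball quotients: an elementary proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\subset\PU(1,n)$ be a non-arithmetic lattice. We give a short proof
of the theorem of Baldi--Ullmo and Bader--Fisher--Miller--Stover that the
quotient of the ball by $\Gamma$ has finitely many maximal complex totally
geodesic subvarieties. The main point is that a measurable $\Gamma$-equivariant
map from the space of complex geodesics to a projective space is rational in
each of the two boundary points that determine a complex geodesic, and hence is
rational. We use no Hodge theory, integrality theorem or functional
transcendence, and we prove directly the case of the theorems of Ratner and
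Mozes--Shah that we need.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
An arithmetic ball quotient with one strict totally geodesic subvariety has a
dense family of them, obtained by applying the commensurator. Reid and McMullen
asked, for real hyperbolic manifolds, whether such abundance characterises
arithmeticity. The answer is positive, by work of Margulis--Mohammadi \cite{MM}
for closed $3$-manifolds and of Bader, Fisher, Miller and Stover \cite{BFMS1} in
general. It is also positive for ball quotients, but there the known proofs need
considerably more, and in particular non-abelian Hodge theory. We show that, for
complex subvarieties, basic ergodic theory and linear algebra are enough.

\subsection{Main result}
Fix $n>1$ and a lattice $\Gamma$ in $G=\PU(1,n)$, not necessarily cocompact or
torsion free. Let $\Bb$ be the complex $n$-ball and
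$\pi:\Bb\to S_\Gamma=\Gamma\backslash\Bb$ the quotient map. A \emph{totally
geodesic subvariety} is a closed irreducible complex subvariety of $S_\Gamma$,
of positive dimension, whose preimage in $\Bb$ has totally geodesic smooth
locus. It is \emph{maximal} if it is maximal for inclusion among those different
from $S_\Gamma$.

\begin{thm}\label{main}
If $S_\Gamma$ has infinitely many maximal totally geodesic subvarieties, then
the lattice $\Gamma$ is arithmetic.
\end{thm}

This is the main theorem of Baldi and Ullmo \cite[Theorem 1.2.1]{BU}. They build
an integral variation of Hodge structure on $S_\Gamma$ from the theorems of
Simpson \cite{Sim} and Esnault--Groechenig \cite{EG}, and conclude with
o-minimality and the Ax--Schanuel theorem of Bakker--Tsimerman \cite{BT}. Baldi
and Urbanik \cite{BUr} gave an effective version. Recently Hu and Zhang
\cite{HZ} bounded the number of maximal subvarieties linearly in the volume.
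They keep the integrality and the variation of Hodge structure, and replace
Ax--Schanuel by a Wronskian and Ratner's orbit closure theorem.

Theorem \ref{main} was proved independently by Bader, Fisher, Miller and Stover
\cite{BFMS2}. They start from the theorems of Ratner \cite{Rat} and Mozes--Shah
\cite{MS} and from the algebraic representations of ergodic actions of
Bader--Furman \cite{BF}. The Galois conjugates of $\Gamma$ then fall in three
classes. Those with \emph{compatible} target are treated as in \cite{BFMS1}, the
target $\PU(1,n)$ needs Pozzetti's theorem on chains \cite{Poz}, and complex
places are excluded by Simpson's theory. Maldague \cite{Mal}, working on a
question from \cite{BMSU}, has removed the compatibility hypothesis within the
same framework; for complex hyperbolic lattices his result covers real targets
that are split or of rank one.

The proof below quotes none of these results. Apart from textbook material, it
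relies on the five classical facts listed in Section \ref{facts}. We do not
treat totally real submanifolds, which \cite{BFMS2} also covers, nor the
Ax--Schanuel theorem that is the second result of \cite{BU}.

\subsection{Strategy}
The outline is that of Margulis' arithmeticity theorem \cite{Mar}, as adapted in
\cite{BFMS1,BFMS2}: one shows that every non-trivial Galois conjugate of
$\Gamma$ is bounded, by studying a limit measure on a flat projective bundle.
Let $L\subset G$ be the stabiliser of a complex geodesic, so that $G/L$ is the
space of complex geodesics. In Section \ref{cusps} we attach to each totally
geodesic subvariety an $L$-invariant probability measure on
$\Gamma\backslash G$.

\begin{thm}\label{equi}
The measures attached to a sequence of distinct maximal totally geodesic
subvarieties converge to the Haar probability measure of $\Gamma\backslash G$.
\end{thm}

This is a known consequence of \cite{Rat,DM,MS}, see \cite[Section 8]{BFMS2},
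and a reader who accepts it may skip the proofs in Section \ref{secequi}. Our
direct proof uses the ideas of Dani--Margulis \cite{DM} and of Ratner, the latter
as presented by Einsiedler \cite{Ein}. It is short because here the relevant
unipotent orbits diverge linearly.

The new ingredient is the following. From now on, $k$ denotes $\C$ or a finite
extension of some $\Q_p$.

\begin{thm}\label{rational}
Let $\Gamma$ act linearly on a finite dimensional $k$-vector space $E$, and let
$\phi:G/L\to\Pp(E)$ be measurable and $\Gamma$-equivariant.
\begin{enumerate}
\item If $k$ is $p$-adic, then $\phi$ is constant almost everywhere.
\item If $k=\C$, there is a non-zero map $\varphi:G\to E$, polynomial in the
entries of $\Ad(g)$, such that $\phi(gL)=[\varphi(g)]$ for almost every $g$.
\end{enumerate}
\end{thm}

Part (1) is in substance the non-archimedean case of \cite{BFMS2}. Part (2) has
no hypothesis on the representation, so it handles all archimedean places at
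once. It takes the place of compatibility, of the geometry of chains and of
Hodge theory.

\subsection{Sketch of the proof in the simplest case}
Suppose that $S_\Gamma$ is a compact surface with infinitely many totally
geodesic curves. The stabiliser in $\Gamma$ of a lift of such a curve commutes
with the rotations about that lift. It therefore fixes a non-zero vector in the
Lie algebra, and the same is true after Galois conjugation. If a conjugate of
$\Gamma$ is unbounded, then Theorem \ref{equi} and a lemma of Furstenberg turn
these vectors into a map $\phi$ as in Theorem \ref{rational}.

The complex geodesics through a boundary point $\xi$ are parametrised by
$N/Z\cong\C$, where $N$ is a Heisenberg group and $Z$ its centre. As $Z$ is
ergodic on $\Gamma\backslash G$, the $N$-translates of $\phi$ lie in a finite
dimensional projective space, on which $N$ acts trivially if $k$ is $p$-adic and
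unipotently if $k=\C$. So, for $k=\C$, the value of $\phi$ on the complex
geodesic through $\xi$ and $\eta$ is rational in $\eta$. By symmetry it is
rational in $\xi$, and thus $\phi$ is rational. But an equivariant rational map
ties $\Gamma$ to its conjugate algebraically, which is possible only if the
conjugation fixes all traces.

\subsection{Outline of paper}
Section \ref{secnot} collects notation and standard facts. Theorems \ref{equi}
and \ref{rational} are proved in Sections \ref{secequi} and \ref{secrat}, which
are independent of each other. Theorem \ref{main} is deduced in Section
\ref{secfin}.

\section{Notation, terminology and recollections}\label{secnot}
Here we choose coordinates, state the results that we quote, and reduce
arithmeticity to a boundedness statement. Nothing in this section is new.

\subsection{Notations}
Write $\C^{n+1}=\C e_+\oplus\C^{n-1}\oplus\C e_-$, with the Hermitian form
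\[
\langle x,y\rangle=x_+\bar y_-+x_-\bar y_+-\textstyle\sum_j x_j\bar y_j .
\]
Then $\Bb$ is the set of positive lines and $\partial\Bb$ the set of isotropic
lines. The base point is $o=[v_0]$, where $v_0=(e_++e_-)/\sqrt2$.

A \emph{subball} is a set $B=\Bb\cap\Pp(V_B)$, where $V_B$ is a subspace of
signature $(1,d)$ with $d\geq1$. It is \emph{strict} if $d<n$, and a
\emph{complex geodesic} if $d=1$. Its stabiliser $G_B$ is connected and
reductive, and contains (the image of) $\SU(V_B)$ as a cocompact normal
subgroup. Put $\Gamma_B=\Gamma\cap G_B$. Let $B_0$ be the complex geodesic
defined by $V_0=\C e_+\oplus\C e_-$, and set
\[
W=\SU(V_0)\cong\SL_2(\R),\qquad M=\operatorname{U}(V_0^\perp),\qquad
L=G_{B_0}=WM.
\]
The group $M$ is compact and commutes with $W$. The Lie algebra $\g$ of $G$
contains $H=\operatorname{diag}(1,0,\dots,0,-1)$ and, for $u\in\C^{n-1}$, the
block matrices
\[
X_u=\begin{pmatrix}0&u^*&0\\0&0&u\\0&0&0\end{pmatrix},\qquad
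\zeta=\begin{pmatrix}0&0&i\\0&0&0\\0&0&0\end{pmatrix},\qquad
\zeta^-=\begin{pmatrix}0&0&0\\0&0&0\\i&0&0\end{pmatrix}.
\]
The eigenvalues of $\ad H$ give a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$,
with $\g_1=\{X_u\}$, $\g_2=\R\zeta$ and $\g_{-2}=\R\zeta^-$. The Lie algebra of
$W$ is spanned by $H,\zeta,\zeta^-$. Set
\[
A=\exp(\R H),\quad \mathfrak n=\g_1\oplus\g_2,\quad N=\exp\mathfrak n,\quad
z_t=\exp(t\zeta),\quad Z=\{z_t:t\in\R\}.
\]
Thus $A$ and $Z$ lie in $W$, and $Z$ is the centre of $N$.

\begin{lemma}\label{subgroups}
Let $\Lambda\subset G$ be a closed connected subgroup containing $W$. Then
$\SU(V_B)\subset\Lambda\subset G_B$ for some subball $B\supset B_0$. If
$\Lambda$ also contains $N$, then $\Lambda=G$.
\end{lemma}
\begin{proof}
The Lie algebra $\mathfrak l$ of $\Lambda$ is graded, with
$\mathfrak l_{\pm2}=\g_{\pm2}$ and $\mathfrak l_{-1}=[\zeta^-,\mathfrak l_1]$.
Since $(\ad X_u)^3\zeta^-=3|u|^2X_{iu}$, the space
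$U=\{u:X_u\in\mathfrak l\}$ is complex. Put $V_B=V_0\oplus U$. Then
$\mathfrak l$ and $\mathfrak{su}(V_B)$ have the same pieces of non-zero degree.
The subalgebra generated by these pieces is an ideal in both, so it equals the
simple algebra $\mathfrak{su}(V_B)$. Hence $\Lambda$ contains and normalises
$\SU(V_B)$, and so preserves $V_B$. If $N\subset\Lambda$, then $U=\C^{n-1}$.
\end{proof}

Measurable maps are taken modulo null sets. If $f$ is a measurable map from $G$
to a separable metric space, put $R_hf(g)=f(gh)$. By Lusin's theorem,
$h\mapsto R_hf$ is continuous for convergence in measure on compact sets. In
particular the stabiliser of $f$ is closed, and Lemma \ref{subgroups} gives:
\begin{equation}\label{constant}
\text{if $f$ is right invariant under $W$ and $N$, then $f$ is constant.}
\end{equation}

\subsection{Recollections on lattices}\label{facts}
Let $\X=\Gamma\backslash G$, with its right $G$-action and its Haar probability
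measure $m$. We use the following facts.
\begin{enumerate}
\item[(F1)] (Borel) $\Gamma$ is Zariski dense in $G$ \cite[Theorem 3.2.5]{Zim}.
\item[(F2)] (Mautner, Moore) The measure $m$ is $Z$-ergodic
\cite[Theorem 2.2.6]{Zim}. So is every ergodic $W$-invariant probability measure
on $\X$ \cite[Corollary 3.2]{Ein}.
\item[(F3)] If $\Gamma$ meets a closed subgroup $\Lambda\subset G$ in a lattice,
then $(\Gamma\cap\Lambda)\backslash\Lambda\to\X$ is proper
\cite[Theorem 1.13]{Rag}.
\item[(F4)] (Garland--Raghunathan \cite{GR}) $\Gamma$ is finitely generated.
There is a $\Gamma$-invariant family of disjoint open horoballs in $\Bb$,
possibly empty, whose complement is compact modulo $\Gamma$, and remains so when
all the horoballs are shrunk by a fixed distance.
\item[(F5)] (Vinberg \cite{Vin}, see \cite[Proposition 12.2.1]{DMo}) Let
$K\subset\R$ be the field generated by the numbers $\tr\Ad(\gamma)$,
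$\gamma\in\Gamma$. There is an adjoint $K$-group $\bG$ with $\bG(\R)=G$ and
$\Gamma\subset\bG(K)$.
\end{enumerate}

\subsection{Special subballs}\label{special}
\begin{defi}
A subball $B$ is \emph{special} if its $\Gamma$-translates form a locally finite
family of subsets of $\Bb$. Equivalently, $\Gamma_B\backslash G_B\to\X$ is
proper.
\end{defi}

A connected complex totally geodesic submanifold of $\Bb$ of positive dimension
is open in a subball \cite[Section 3.1.11]{Gol}, and the irreducible components
of an analytic set form a locally finite family. So every totally geodesic
subvariety is $\pi(B)$ for a special $B$. Conversely, if $B$ is special, then
$\Gamma B$ is a closed analytic set and $\pi(B)$ is a totally geodesic
subvariety.

If $\Gamma_B$ is a lattice in $G_B$, then $B$ is special by (F3). There are only
countably many such $B$. Indeed the limit set of $\Gamma_B$ is $\partial B$, so
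$V_B$ is spanned by finitely many isotropic lines fixed by loxodromic elements
of $\Gamma$.

\begin{rmk}
We work with analytic subvarieties. Reading ``algebraic'' instead does not
change Theorem \ref{main}: $S_\Gamma$ is the complement of a finite set in a
projective variety \cite{Mok}, so its closed irreducible analytic subsets are
algebraic by the theorems of Remmert--Stein and Chow.
\end{rmk}

\subsection{An arithmeticity criterion, after Margulis}
Let $\g_K$ be the Lie algebra of $\bG$. A field embedding $\sigma:K\to k$ gives
a $k$-group $\bG^\sigma$ and a homomorphism $\gamma\mapsto\sigma(\gamma)$ from
$\Gamma$ to $\bG^\sigma(k)\subset\SL(\g_K\otimes_\sigma k)$. Its image is
Zariski dense by (F1). We call $\sigma$ \emph{trivial} if $k=\C$ and $\sigma$ is
the inclusion. The next statement is standard, compare \cite[Section 6.1]{Zim}.

\begin{prop}\label{criterion}
If $\sigma(\Gamma)$ is bounded for every non-trivial $\sigma$, then $\Gamma$ is
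arithmetic.
\end{prop}
\begin{proof}
Let $\sigma:K\to\C$ be non-trivial. The eigenvalues of $\Ad\sigma(\gamma)$ have
modulus one, and they are permuted by inversion because the Killing form is
preserved. So $\sigma(\tr\Ad\gamma)$ is real. A transcendental element of $K$ is
sent outside $\R$ by some embedding. Hence all traces are algebraic and, as
$\Gamma$ is finitely generated, $K$ is a totally real number field. For
non-trivial $\sigma:K\to\R$, the group $\sigma(\Gamma)$ preserves a positive
definite quadratic form. By Zariski density so does $\bG^\sigma(\R)$, which is
therefore compact. Thus $\bG(\Oo_K)$ is a discrete arithmetic subgroup of $G$.

By finite generation, $\Gamma\subset\bG(\Oo_v)$ for almost all finite places
$v$. At each remaining finite place $\Gamma$ is bounded, so it meets the open
subgroup $\bG(\Oo_v)$ in a subgroup of finite index. Hence
$\Gamma\cap\bG(\Oo_K)$ has finite index in $\Gamma$. Being a lattice, it also
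has finite index in $\bG(\Oo_K)$.
\end{proof}

\section{Equidistribution of totally geodesic subvarieties}\label{secequi}
In this section we prove Theorem \ref{equi}. One inequality shows that
$W$-invariant measures accumulate neither in the cusps nor along a special
subball. It then remains to list the ergodic ones.

\subsection{A counting lemma}
Let $\mathcal Q$ be a countable $\Gamma$-invariant set of seminorms on
$\C^{n+1}$. Scalars of modulus one do not affect a seminorm, so $q(gv)$ makes
sense for $g\in G$. Put $|g|_q=\max\{q(ge_+),q(ge_-)\}$ and, for $\delta\geq0$,
\[
\X(\delta,\epsilon)=\{\Gamma g:\delta<|g|_q<\epsilon\text{ for some }
q\in\mathcal Q\},\qquad
\kappa(\Gamma g)=\#\{q\in\mathcal Q:|g|_q<1\}.
\]

\begin{lemma}\label{count}
Let $\mu$ be a $W$-invariant Borel measure on $\X$, let $J\geq1$ be an integer
and $\epsilon_J=1/(3J+1)$. Then
\[
\mu\bigl(\X(\delta,\epsilon_J)\bigr)\leq
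2\int_{\X(\delta,1)}\min\{\kappa/J,1\}\,d\mu .
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of $\Gamma g$ such that, for some $q\in\mathcal Q$, we
have $\delta<q(ge_+)<\epsilon_J$ and $q(ge_-)\leq q(ge_+)$. The group $W$
contains the element $e_\pm\mapsto ie_\mp$, so
$\mu(\X(\delta,\epsilon_J))\leq2\mu(\Omega)$.

Let $x=\Gamma g$ and $0\leq t\leq3J$. Since $z_te_+=e_+$ and
$z_te_-=e_-+ite_+$, we have $xz_t\in\Omega$ exactly when some $q$ satisfies
\[
\delta<q(ge_+)<\epsilon_J\qquad\text{and}\qquad q(ge_-+it\,ge_+)\leq q(ge_+).
\]
By the triangle inequality, such a $q$ has
$\delta<|g|_q<(1+t)\epsilon_J\leq1$, and two values of $t$ with the same $q$
differ by at most $2$. Therefore
\[
\sum_{j=1}^J\mathbf 1_\Omega(xz_{3j})\leq
\mathbf 1_{\X(\delta,1)}(x)\min\{\kappa(x),J\}.
\]
Now integrate against $\mu$.
\end{proof}

\subsection{Cusps and special subballs}\label{cusps}
\begin{cor}\label{tight}
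Every $W$-invariant Radon measure on $\X$ is finite. For each $\eta>0$ there is
a compact set $C\subset\X$ with $\mu(\X\setminus C)\leq\eta$ for all
$W$-invariant probability measures $\mu$.
\end{cor}
\begin{proof}
Each horoball of (F4) is $\{go:q(gv_0)<\sqrt2\}$ for a unique seminorm
$q=|\langle\cdot,e\rangle|$ with $e\neq0$ isotropic. Let $\mathcal Q$ be the set
of these seminorms. Decomposing $g^{-1}e$ along $\C v_0\oplus v_0^\perp$ gives
\[
0<q(gv_0)\leq\sqrt2\,|g|_q\leq2q(gv_0).
\]
So (F4) says that $\kappa\leq1$ and that
$C_\epsilon=\X\setminus\X(0,\epsilon)$ is compact for all $\epsilon>0$. For a
probability measure, Lemma \ref{count} gives
$\mu(\X\setminus C_{\epsilon_J})\leq2/J$.

For a Radon measure, take $J=4$ and $0<\delta<\epsilon=\epsilon_4$. As
$\kappa\leq1$, the set $\X(\delta,1)$ lies in $C_\delta$, so it has finite
measure, and it also lies in $\X(\delta,\epsilon)\cup C_\epsilon$. The lemma
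gives $2\mu(\X(\delta,\epsilon))\leq\mu(\X(\delta,\epsilon))+\mu(C_\epsilon)$.
Letting $\delta\to0$, we get $\mu(\X)\leq2\mu(C_\epsilon)<\infty$.
\end{proof}

For a subball $B$, let $Y_B$ be the image in $\X$ of $\{g\in G:gB_0\subset B\}$.

\begin{cor}\label{tube}
Let $B$ be a strict special subball and $\eta>0$. There is an open set
$O\supset Y_B$ with $\mu(O\setminus Y_B)\leq3\eta$ for all $W$-invariant
probability measures $\mu$.
\end{cor}
\begin{proof}
For a $\Gamma$-translate $B'$ of $B$, let $q_{B'}(v)$ be the length of the
orthogonal projection of $v$ to the definite space $V_{B'}^\perp$. Let
$\mathcal Q$ be the set of these seminorms. Then $|g|_{q_{B'}}=0$ if and only if
$gB_0\subset B'$. With the metric suitably normalised,
\[
\sinh\operatorname{dist}(go,B')=q_{B'}(gv_0)\leq\sqrt2\,|g|_{q_{B'}} .
\]
As $B$ is special, $\kappa$ is therefore bounded on the compact set $C$ of
Corollary \ref{tight}. Let $O$ be the open set of $\Gamma g$ with
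$|g|_q<\epsilon_J$ for some $q\in\mathcal Q$. Then
$O\setminus Y_B\subset\X(0,\epsilon_J)$, and Lemma \ref{count} bounds its
measure by $2\eta+2J^{-1}\max_C\kappa$. Take $J$ large.
\end{proof}

We can now define the measures of Theorem \ref{equi}. Given a totally geodesic
subvariety $\pi(B)$, choose $g_B\in G$ with $g_BB_0\subset B$, and push forward
the Haar measure by the proper map
\begin{equation}\label{muB}
(\Gamma_B\backslash G_B)\times M\longrightarrow\X,\qquad
(\Gamma_Bh,c)\longmapsto\Gamma hg_Bc .
\end{equation}
The result is a Radon measure. It is $L$-invariant, because $W$ commutes with
$M$ and $g_BWg_B^{-1}\subset G_B$. By Corollary \ref{tight} it is finite. We
normalise the Haar measure to have mass one and call its image $\mu_B$.

\subsection{Ergodic measures, after Ratner}
\begin{prop}\label{ratner}
Let $\mu\neq m$ be an ergodic $W$-invariant probability measure on $\X$. Then
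$\mu(Y_B)=1$ for some strict subball $B$ such that $\Gamma_B$ is a lattice in
$G_B$.
\end{prop}
\begin{proof}
Let $\Lambda\neq G$ be the identity component of the stabiliser of $\mu$. It
suffices to show that some orbit $\Gamma g\Lambda$ has positive measure. Indeed
this orbit then has full measure by ergodicity, so $\Gamma$ meets
$g\Lambda g^{-1}$ in a lattice. By Lemma \ref{subgroups}, there is a strict
subball $B\supset gB_0$ with $\SU(V_B)\subset g\Lambda g^{-1}\subset G_B$. Then
$\Gamma_B$ is a lattice in $G_B$, and the orbit lies in $Y_B$.

Suppose instead that all $\Lambda$-orbits are null. Write
$\g=\mathfrak l\oplus\mathfrak r$, where $\mathfrak l$ is the Lie algebra of
$\Lambda$ and $\mathfrak r$ is $W$-invariant. By (F2) and the theorems of
Birkhoff and Egorov, applied to a countable dense set of functions, there is a
Borel set $\Omega$ with $\mu(\Omega)>2/3$ such that, for every $f\in C_c(\X)$,
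\begin{equation}\label{generic}
\frac1T\int_0^Tf(xz_t)\,dt\longrightarrow\int f\,d\mu\quad
\text{as }T\to\infty,\text{ uniformly for }x\in\Omega .
\end{equation}

\emph{Step 1. There are $x_j,y_j\in\Omega$ with $y_j=x_j\exp r_j$, where
$0\neq r_j\in\mathfrak r$ and $r_j\to0$.}
Fix a compact neighbourhood $D$ of $1$ in $\Lambda$, and give it Haar measure
one. Let $\Omega'$ be the set of $x$ for which $D_x=\{l\in D:xl\in\Omega\}$ has
measure $>2/3$. As $\mu$ is $\Lambda$-invariant, Fubini's theorem gives
$\mu(\Omega')>0$. Choose $x\in\Omega'$ in the support of $\mu|_{\Omega'}$. Since
$x\Lambda$ is null, there are $h_j\to1$ in $G\setminus\Lambda$ with
$xh_j\in\Omega'$.

The map $(l,r)\mapsto l\exp r$ gives coordinates near $1\in G$. Using them for
$l^{-1}h_jl$, we write, for large $j$ and $l$ in a neighbourhood of $D$,
\[
h_jl=\psi_j(l)\exp r_j(l),\qquad\psi_j(l)\in\Lambda,\quad r_j(l)\in\mathfrak r,
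\]
where $\psi_j\to\mathrm{id}$ in the $C^1$ topology and $r_j(l)\to0$ uniformly.
The sets $\psi_j(D_{xh_j})$ and $D_x$ have measure at least $2/3-o(1)$ and lie
in a set of measure $1+o(1)$. So for large $j$ there is $l\in D_{xh_j}$ with
$\psi_j(l)\in D_x$. Take $x_j=x\psi_j(l)$, $y_j=xh_jl$ and $r_j=r_j(l)$. We have
$r_j\neq0$ because $h_j\notin\Lambda$.

\emph{Step 2. Additional invariance.}
Since $(\ad\zeta)^2\g\subset\g_2\subset\mathfrak l$, the operator
$(\ad\zeta)^2$ vanishes on $\mathfrak r$. With
$r_j'=[r_j,\zeta]\in\mathfrak r$, we obtain
\[
y_jz_t=x_jz_t\exp(r_j+tr_j').
\]
If $r_j'=0$, then \eqref{generic} shows that $\exp r_j$ preserves $\mu$. This is
impossible for large $j$, as $r_j$ is small and not in $\mathfrak l$. So we may
set $T_j=1/\|r_j'\|\to\infty$ and assume that $T_jr_j'$ tends to a unit vector
$r\in\mathfrak r$.

Let $f\in C_c(\X)$ and $0<a<b$. By \eqref{generic}, the averages of $f(y_jz_t)$
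and of $f(x_jz_t\exp(ar))$ over $t\in[aT_j,bT_j]$ tend to $\int f\,d\mu$ and
$\int R_{\exp(ar)}f\,d\mu$ respectively. On this interval
$\|r_j+tr_j'-ar\|\leq b-a+o(1)$. Letting $b\to a$ and using the uniform
continuity of $f$, we find that the two integrals agree. Thus $\exp(ar)$
preserves $\mu$ for all $a>0$. So $r\in\mathfrak l$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{equi}}
Let $\pi(B_i)$ be distinct maximal totally geodesic subvarieties. By Corollary
\ref{tight} the sequence $\mu_{B_i}$ is tight. Let $\mu$ be the limit of a
subsequence; it is a $W$-invariant probability measure.

Let $B$ be a strict special subball. By maximality, $\pi(B_i)\subset\pi(B)$ for
at most one $i$. For any other $i$ and any $\gamma\in\Gamma$, the condition
$hg_{B_i}B_0\subset\gamma B$ defines a strict real analytic subset of the
connected group $G_{B_i}$, hence a null set. So $\mu_{B_i}(Y_B)=0$. With $O$ as
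in Corollary \ref{tube}, we get
$\mu(Y_B)\leq\mu(O)\leq\limsup\mu_{B_i}(O)\leq3\eta$. Thus $\mu(Y_B)=0$.

By Section \ref{special}, the subballs occurring in Proposition \ref{ratner} are
special and form a countable set. Hence almost every $W$-ergodic component of
$\mu$ equals $m$, and $\mu=m$.\qed

\section{Equivariant maps on the space of complex geodesics}\label{secrat}
We now prove Theorem \ref{rational}, and then explain how the maps to which it
applies arise from families of measures. We identify measurable maps on $G/L$
with right $L$-invariant measurable maps on $G$. The word \emph{equivariant}
always refers to $\Gamma$.

\subsection{Restriction to horospheres}
Let $E$ and $\phi$ be as in Theorem \ref{rational}. The idea of letting the
normaliser of an ergodic subgroup act on invariant objects is due to Margulis
(see \cite[Section 5.1]{Zim} and \cite{BF}), and it is applied to unipotent
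subgroups in \cite{BFMS1,BFMS2}. We carry it out by linear algebra.

A \emph{section} is a measurable equivariant map $s:G\to E$. A
\emph{multiplier} is a family $c=(c_z)_{z\in Z}$ of measurable functions
$\X\to k^\times$. Consider the $k$-vector space
\[
F_c=\{\text{sections }s: R_zs=c_zs\text{ for all }z\in Z\}.
\]
Call $c$ and $c'$ \emph{equivalent} if there is a measurable $f:\X\to k^\times$
with $c_z'=c_z\,R_zf/f$ for all $z$. In that case $F_{c'}=fF_c$.

\begin{lemma}\label{independent}
Take finitely many pairwise inequivalent multipliers and, for each of them, a
finite $k$-linearly independent subset of $F_c$. Let $s_1,\dots,s_r$ be the list
of all the chosen sections. Then $s_1(g),\dots,s_r(g)$ are linearly independent
for almost every $g$. In particular $r\leq\dim E$.
\end{lemma}
\begin{proof}
We argue as for Dedekind's lemma on characters. Let $c^j$ be the multiplier of
$s_j$. By induction, $s_1(g),\dots,s_{r-1}(g)$ are independent almost
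everywhere. The set where $s_r(g)$ lies in their span defines a $Z$-invariant
subset of $\X$. If it is not null, then (F2) gives $s_r=\sum_{j<r}f_js_j$, for
unique measurable functions $f_j:\X\to k$. Applying $R_z$, we find
\[
c^r_z\,f_j=c^j_z\,R_zf_j .
\]
By (F2), each non-zero $f_j$ is then non-zero almost everywhere. For such $j$
the multipliers $c^j$ and $c^r$ are equivalent, hence equal, and so $f_j$ is
$Z$-invariant, hence constant. We have found a $k$-linear relation among the
sections chosen in $F_{c^r}$, a contradiction.
\end{proof}

\begin{prop}\label{polynomial}
If $k$ is $p$-adic, then $\phi$ is $N$-invariant. If $k=\C$, there are finitely
many sections $s_j$ and complex valued polynomials $P_j$ on the real vector
space $\mathfrak n$ such that
\[
\phi(g\exp y)=\Bigl[\sum\nolimits_jP_j(y)s_j(g)\Bigr]\quad
\text{for almost every }(g,y)\in G\times\mathfrak n .
\]
\end{prop}
\begin{proof}
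Lift $\phi$ to a nowhere vanishing section $s$, by doing so on a Borel
fundamental domain for $\Gamma$ in $G$. As $\phi$ is $Z$-invariant, $s$ belongs
to $F=F_c$ for some $c$. By Lemma \ref{independent}, $F$ is finite dimensional,
and the map
\[
\iota:\Pp(F)\longrightarrow\{\text{measurable maps }G\to\Pp(E)\},\qquad
\iota[s'](g)=[s'(g)],
\]
is well defined and injective. It is continuous for convergence in measure on
compact sets, and $\Pp(F)$ is compact, so it is a homeomorphism onto its image.

An element $h\in AN$ normalises $Z$. It therefore acts on multipliers, by
$(h\cdot c)_z=R_hc_{h^{-1}zh}$. This action preserves equivalence, and
$R_hF_c=F_{h\cdot c}$. By Lemma \ref{independent}, only finitely many classes of
multipliers admit a non-zero section. The group $AN$ is generated by
one-parameter subgroups, which are divisible, so it fixes each of these classes.
Hence $R_hF=f_hF$ for some measurable $f_h:\X\to k^\times$. The class
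$\tau(h)\in\PGL(F)$ of the linear map $f_h^{-1}R_h$ satisfies
\[
\iota\circ\tau(h)=R_h\circ\iota .
\]
It follows that $\tau:AN\to\PGL(F)$ is a homomorphism with continuous orbit maps
on $\Pp(F)$. Evaluating on a projective frame shows that $\tau$ is continuous.

If $k$ is $p$-adic, then $\tau$ is trivial, since $AN$ is connected and
$\PGL(F)$ is totally disconnected. If $k=\C$, consider
$d\tau:\R H\oplus\mathfrak n\to\mathfrak{sl}(F)$. The source is solvable and
$\mathfrak n=[H,\mathfrak n]$, so $d\tau(\mathfrak n)$ consists of nilpotent
matrices by Lie's theorem. Thus $\exp(d\tau(y))s=\sum_jP_j(y)s_j$, where $(s_j)$
is a basis of $F$ and the $P_j$ are polynomials. Apply $\iota$ and Fubini's
theorem.
\end{proof}

\subsection{Proof of Theorem \ref{rational}}
We need a case of Margulis' lemma on separately rational functions
\cite[Theorem 3.4.4]{Zim}. We include the classical determinant proof, compare
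\cite[Chapter IX]{BM}.

\begin{lemma}\label{separate}
Let $f:\R^d\times\R^d\to\C$ be measurable and symmetric, and let $D\geq0$.
Suppose that, for almost every $x$, the function $f(x,\cdot)$ agrees almost
everywhere with a quotient of polynomials of degree at most $D$. Then $f$ agrees
almost everywhere with a rational function.
\end{lemma}
\begin{proof}
List the functions $y^\alpha$ and $y^\alpha f(x,y)$, for $|\alpha|\leq D$, as
$u_1,\dots,u_R$. Put $\Delta_0=1$ and
$\Delta_r(x;y_1,\dots,y_r)=\det(u_j(x,y_l))_{j,l\leq r}$. For almost every $x$
the functions $u_j(x,\cdot)$ are linearly dependent, so $\Delta_R=0$ almost
everywhere. Let $r$ be least such that $\Delta_r=0$ almost everywhere. By
symmetry and Fubini's theorem, we can fix $y_1,\dots,y_{r-1}$ such that each
$f(\cdot,y_l)$ is almost everywhere rational,
$\Delta_{r-1}(\cdot\,;y_1,\dots,y_{r-1})$ is not almost everywhere zero, and
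$\Delta_r(x;y_1,\dots,y_{r-1},y)=0$ for almost every $(x,y)$.

Expanding the last determinant gives $\sum_{j\leq r}a_j(x)u_j(x,y)=0$, with
$a_j$ rational and $a_r\neq0$. This reads $P+Qf=0$, with $P,Q\in\C(x)[y]$ not
both zero. Then $Q\neq0$ and $f=-P/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Part (1) follows from Proposition \ref{polynomial} and \eqref{constant}.

Let $k=\C$. For distinct $\xi,\eta\in\partial\Bb$, let $\Phi(\xi,\eta)$ be the
value of $\phi$ on the complex geodesic defined by the plane $\xi\oplus\eta$.
Then
\[
\Phi(\xi,\eta)=\Phi(\eta,\xi)\qquad\text{and}\qquad
\Phi(g[e_+],g[e_-])=\phi(g).
\]
As $G$ is transitive on such pairs, null sets of pairs correspond to null sets
in $G$. Identify $\mathfrak n\cong\R^{2n-1}$ with
$\partial\Bb\setminus\{[e_+]\}$ by
\[
y=X_u+t\zeta\longmapsto\exp(y)[e_-]=\bigl[\tfrac12|u|^2+it:u:1\bigr].
\]
In this chart the elements of $G$ act by birational maps of uniformly bounded
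degree. Since $N$ fixes $[e_+]$, Proposition \ref{polynomial} gives
\[
\Phi\bigl(g[e_+],\,g\exp(y)[e_-]\bigr)=\Bigl[\sum\nolimits_jP_j(y)s_j(g)\Bigr].
\]
So, for almost every $\xi$, the map $\Phi(\xi,\cdot)$ is almost everywhere
rational, of degree bounded independently of $\xi$. By Fubini's theorem, almost
every hyperplane of $\Pp(E)$ has null preimage under $\Phi$. Applying Lemma
\ref{separate} to the coordinates of $\Phi$ in the complement of such a
hyperplane, we see that $\Phi$ is almost everywhere rational.

Finally, $g[e_+]$ and $g[e_-]$ are the images of the rank one matrices
$\Ad(g)\zeta$ and $\Ad(g)\zeta^-$, so their coordinates are rational in the
entries of $\Ad(g)$. Clearing denominators gives $\varphi$.
\end{proof}

\subsection{From measures to subspaces, after Furstenberg}
The next statement plays the role of \cite[Proposition 4.1]{BFMS1}. Its proof
combines Furstenberg's lemma \cite{Fur} with Mautner's argument.

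\begin{prop}\label{subspaces}
Let $V$ be a finite dimensional $k$-vector space and $\rho:\Gamma\to\SL(V)$ a
homomorphism with unbounded image. Suppose that there is a measurable
equivariant map $G/L\to\Prob(\Pp(V))$, $g\mapsto\nu_g$. Then, for some $r\geq1$
and $0<d<\dim V$, there is a measurable equivariant map from $G/L$ to the space
of sets of $r$ subspaces of $V$ of dimension $d$.
\end{prop}
\begin{proof}
Let $d(g)$ be the least dimension of a subspace $V'\subset V$ with
$\nu_g(\Pp(V'))>0$. Distinct subspaces of this dimension meet in null sets, so
their masses have sum at most one. The largest mass is therefore attained, by a
finite number $r(g)$ of them. These data are measurable in $g$, since
$\nu(\Pp(V'))$ is upper semicontinuous in $(\nu,V')$. By (F2), $d$ and $r$ are
constant. If $d<\dim V$, we take the subspaces of largest mass.

Suppose that $d=\dim V$, so that $\nu=\nu_g$ vanishes on strict subspaces. Fix a
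metric on the compact space $\Prob(\Pp(V))$, and let $\chi$ be the distance to
the closed set of measures carried by a hyperplane. Define a positive continuous
function on $\PGL(V)$ by
\[
u_g(\alpha)=\chi(\alpha^{-1}\nu_g).
\]
It vanishes at infinity. Indeed, if $\alpha_j\to\infty$, then along a
subsequence suitable lifts of $\alpha_j^{-1}$ tend to a singular endomorphism
$\beta\neq0$. As $\nu(\Pp(\ker\beta))=0$, the measures $\alpha_j^{-1}\nu$ tend
to $\beta_*\nu$, which is carried by a hyperplane.

So $g\mapsto u_g$ is a measurable, equivariant, $L$-invariant map to the
separable Banach space $C_0(\PGL(V))$, on which $\Gamma$ acts isometrically by
translations. For $h\in N$, the function $g\mapsto\|u_{gh}-u_g\|$ descends to
$\X$ and is $Z$-invariant, since $Z$ commutes with $h$. By (F2) it is a constant
$\theta(h)$. The $A$-invariance of $u$ gives $\theta(aha^{-1})=\theta(h)$ for
$a\in A$. We can let $aha^{-1}\to1$, and continuity of translation then gives
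$\theta(h)=0$. By \eqref{constant}, $u_g$ does not depend on $g$. Hence $\Gamma$
preserves the non-empty compact subset of $\PGL(V)$ where this function is
largest. So $\rho(\Gamma)$ is bounded in $\PGL(V)$, and therefore in $\SL(V)$, a
contradiction.
\end{proof}

\section{Finiteness of maximal totally geodesic subvarieties}\label{secfin}
It remains to apply the previous two sections to the Galois conjugates of
$\Gamma$.

\subsection{Galois conjugates}
The following use of Goursat's lemma appears in \cite[Section 5.1]{BU}. Hu and
Zhang \cite{HZ} also combine it with a rationality statement on the space of
lines, in their case for objects coming from the Hodge filtration.

\begin{lemma}\label{goursat}
If $\sigma:K\to\C$ is non-trivial, the pairs $(\gamma,\sigma(\gamma))$,
$\gamma\in\Gamma$, are Zariski dense in $\bG(\C)\times\bG^\sigma(\C)$.
\end{lemma}
\begin{proof}
Both factors are isomorphic to the simple group $\PGL_{n+1}(\C)$, and the
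Zariski closure surjects onto each of them. By Goursat's lemma, it is the
product or the graph of an isomorphism of algebraic groups. An isomorphism
preserves $\tr\Ad$, so in the second case $\sigma$ fixes the generators of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\pi(B_i)$, $i\geq1$, be distinct maximal totally geodesic subvarieties. By
Proposition \ref{criterion}, it is enough to rule out a non-trivial
$\sigma:K\to k$ with $\sigma(\Gamma)$ unbounded. Suppose that there is one, and
let $\Gamma$ act through $\sigma$ on $V=\g_K\otimes_\sigma k$.

\emph{Step 1. A family of measures.}
The circle acting trivially on $V_{B_i}$ and by scalars on $V_{B_i}^\perp\neq0$
commutes with $G_{B_i}$. So $\Gamma_{B_i}$ fixes a non-zero vector of $\g$. This
is a linear condition defined over $K$, so $\Gamma_{B_i}$ also fixes a non-zero
vector $v_i\in\g_K$, which we view in $V$.

Let $\mathcal P=\Gamma\backslash(G\times\Pp(V))$. It is a bundle over $\X$ with
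compact fibres, and $G$ acts on it on the right. Lift the map \eqref{muB} to
\[
(\Gamma_{B_i}\backslash G_{B_i})\times M\longrightarrow\mathcal P,\qquad
(\Gamma_{B_i}h,c)\longmapsto\Gamma\,(hg_{B_i}c,[v_i]).
\]
The image of the Haar measure is an $L$-invariant probability measure lying over
$\mu_{B_i}$. By Theorem \ref{equi}, a subsequence of these measures converges to
an $L$-invariant probability measure lying over $m$. Lift it to
$G\times\Pp(V)$ and disintegrate over the Haar measure of $G$. We obtain a
measurable map $G\to\Prob(\Pp(V))$, which is equivariant and $L$-invariant by
uniqueness of the disintegration.

\emph{Step 2. A map to a projective space.}
Proposition \ref{subspaces} now attaches to almost every $g$ a set
$\{V_1(g),\dots,V_r(g)\}$ of subspaces of dimension $d$, where $0<d<\dim V$. Put
$E=\Sym^r\bigl(\bigwedge^dV\bigr)$, and let $\phi(g)\in\Pp(E)$ be the product of
the lines $\bigwedge^dV_j(g)$. Theorem \ref{rational} applies to $\phi$.

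We claim that $\phi(g)$ is fixed by $\sigma(\Gamma)$ for almost every $g$. If
$k$ is $p$-adic, this holds because $\phi$ is constant and equivariant. If
$k=\C$, write $\phi=[\varphi]$ and extend the polynomial map $\varphi$ to
$\bG(\C)$. The condition
\[
\varphi(ag)\wedge b\,\varphi(g)=0\quad\text{for all }g\in G
\]
on $(a,b)\in\bG(\C)\times\bG^\sigma(\C)$ is Zariski closed. By equivariance and
continuity it holds for the pairs $(\gamma,\sigma(\gamma))$, so by Lemma
\ref{goursat} it holds for all pairs. Taking $a=1$ proves the claim.

\emph{Step 3. Conclusion.}
Fix such a $g$. By unique factorisation in the symmetric algebra, $\Gamma$
permutes $V_1(g),\dots,V_r(g)$, so a subgroup of finite index preserves
$V_1(g)$. The image of this subgroup is still Zariski dense in the connected
group $\bG^\sigma$. Hence $V_1(g)$ is an ideal of the simple Lie algebra $V$,
different from $0$ and $V$. This contradiction proves Theorem \ref{main}.\qed

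\end{document}
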